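\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\RR^d}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Stable Coresets for Geometric Median, One Hyperplane at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A geometric median of a finite set $P\subset\Rd$ is a point whose average Euclidean distance to $P$ is smallest.
A stable coreset for this problem is a subset of $P$ that ranks every two candidate centers almost as $P$ does.
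Carmel, Krauthgamer and Petruschka (2026) proved that $O(\epsilon^{-2}\log\frac1\epsilon)$ uniformly sampled points form a stable $(\epsilon,17\epsilon)$-coreset with probability at least $4/5$.
Carmel and Krauthgamer (2026) then found a shorter route to a stable $(\epsilon,O(\epsilon))$-coreset, of size $O(\epsilon^{-2})$, through Schoenberg's embedding and the $1$-mean problem in Hilbert space.

We give a simpler, self-contained proof, which shows that $\lceil 2\epsilon^{-2}\rceil$ points suffice for the $(\epsilon,17\epsilon)$ guarantee.
The distance between two points is the measure of the hyperplanes separating them, and for a single hyperplane, sampling amounts to estimating the bias of a coin.
We write one inequality for that coin, integrate it, and apply Markov's inequality once.
With a sharper estimate for the coin, the same argument achieves failure probability $\delta$ using $O(\epsilon^{-2}\log\frac1\delta)$ points, whereas the $1$-mean problem requires $\Omega(\epsilon^{-2}\delta^{-1})$.
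\end{abstract}

\section{Introduction}

Summarizing a dataset by a few representative points is the goal of center-based clustering, and its most basic instance uses a single center.
In the \emph{geometric median problem}, or $1$-median in $\ell_2^d$, we are given a nonempty finite set $P\subset\Rd$ and look for a center $x\in\Rd$ minimizing
\[
  \cost(x,P) := \frac{1}{|P|}\sum_{z\in P}\norm{x-z}_2 .
\]

When $P$ is large, one would like to work instead with a small subset $Q\subseteq P$, called a coreset, and ideally to obtain it by uniform sampling.
Whether this is possible depends on what $Q$ must preserve.
A \emph{strong} coreset approximates the cost of every center, which a small uniform sample cannot do, because most of the cost may come from one remote point.
A \emph{weak} coreset promises only that near-optimal centers for $Q$ are near-optimal for $P$, which is of no help if the center must obey constraints.
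Carmel and Krauthgamer~\cite{CK26a} proposed a notion that lies between the two.
A subset $Q\subseteq P$ is a \emph{stable $(\epsilon,\eta)$-coreset} of $P$ if for all $x,y\in\Rd$,
\begin{equation}\label{eq:stable}
  \cost(x,Q)\le(1+\epsilon)\cost(y,Q)
  \quad\Longrightarrow\quad
  \cost(x,P)\le(1+\eta)\cost(y,P).
\end{equation}
One such subset can thus be used to optimize over any set of feasible centers, even a set chosen after the sample is drawn.
Table~\ref{tab:comparison} lists the known sample sizes together with the tools used to prove them.

\renewcommand{\arraystretch}{1.2}
\begin{table}[t]
\centering
\caption{Sample sizes that yield a stable $(\epsilon,O(\epsilon))$-coreset for geometric median with probability $4/5$. RCDA stands for the relative cost-difference approximation framework of~\cite{CK26a}.}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
Sample size & Tools & Reference \\
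\hline
$O(\epsilon^{-2}\log\frac d\epsilon)$ & Dvoretzky's theorem, VC dimension, RCDA & \cite{CK26a} \\
$O(\epsilon^{-2}\log\frac1\epsilon)$ & the above, terminal embedding, iterative size reduction & \cite{CKP26} \\
$O(\epsilon^{-2})$ & Schoenberg's embedding, $1$-mean in Hilbert space, RCDA & \cite{CK26b} \\
\hline
$\lceil2\epsilon^{-2}\rceil$ & averaging over hyperplanes & Theorem~\ref{thm:main} \\
\hline
\end{tabular}
\label{tab:comparison}
\end{table}

\subsection{Our Results}

We give an elementary proof of the main theorem of Carmel, Krauthgamer and Petruschka~\cite[Theorem~1.1]{CKP26}.
The statement below is theirs, except that the sample size $O(\epsilon^{-2}\log\frac1\epsilon)$ is lowered to $2\epsilon^{-2}$.
As in their work, points are sampled without replacement.
(If $P$ has fewer points than required, the sample is $P$ itself and there is nothing to prove.)

\begin{restatable}{theorem}{mainthm}\label{thm:main}
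Let $\epsilon\in(0,1/4)$ and let $P\subset\Rd$ be finite.
With probability at least $4/5$, a uniform sample $Q\subseteq P$ of size $m\ge2\epsilon^{-2}$ is a stable $(\epsilon,17\epsilon)$-coreset for $1$-median in $\ell_2^d$.
\end{restatable}

The order $\epsilon^{-2}$ is optimal (see \cite[Appendix~A]{CKP26}), and it was already attained by Carmel and Krauthgamer~\cite[Corollary~1.2]{CK26b}.
They showed that $O(\epsilon^{-2}\delta^{-1})$ independent samples form a stable $(\delta\epsilon,8\epsilon)$-coreset with probability $1-\delta$, which for $\delta=1/5$ is an $(\epsilon,40\epsilon)$ guarantee after rescaling $\epsilon$.
Our contribution in Theorem~\ref{thm:main} is therefore its proof.
It appears in full in Sections~\ref{sec:prelim}--\ref{sec:main} and invokes no result beyond Markov's inequality.

The method also improves the dependence on $\delta$ exponentially.
We prove the next theorem in Appendix~\ref{app:highprob}, and do not use it elsewhere.

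\begin{restatable}{theorem}{highprobthm}\label{thm:highprob}
Let $\epsilon,\delta\in(0,1/4)$ and let $P\subset\Rd$ be finite.
With probability at least $1-\delta$, a uniform sample $Q\subseteq P$ of size $m\ge16\epsilon^{-2}\ln\frac1\delta$ is a stable $(\delta\epsilon,6\epsilon)$-coreset for $1$-median in $\ell_2^d$.
\end{restatable}

\begin{remark}
Both theorems hold also in $\ell_1^d$. One only has to use axis-parallel hyperplanes in Section~\ref{sec:prelim}, with Lebesgue measure along each axis.
\end{remark}

\subsection{Technical Overview}

The difficulty in~\eqref{eq:stable} is that one sample must serve infinitely many pairs $x,y$.
The simplest previous proof that we know, that of~\cite{CK26b}, handles this by passing to a more general problem.
Schoenberg's theorem~\cite{Sch38} turns Euclidean distances into squared distances in a Hilbert space.
There, the K\"onig--Huygens identity expresses the error in a cost difference as an inner product with the deviation of the sample mean.
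Bounding this deviation and applying Cauchy--Schwarz gives the RCDA property.
Finally, the framework of~\cite{CK26a} combines RCDA with a second random event, concerning the sample cost of an optimal center, to deduce~\eqref{eq:stable}.

We pass instead to a special case.
Euclidean distance is an integral, over hyperplanes $h$, of the $0/1$ distance that records whether $h$ separates two points.
Under this distance there are effectively just two centers, one on each side of $h$, so uniformity over centers is no longer an issue.
Moreover, $P$ and $Q$ are each described by one number, the fraction of their points on a given side.
We compare these two numbers by an inequality that is \emph{linear} in the four costs appearing in~\eqref{eq:stable}, and whose error term does not involve $x$ or $y$.
Being linear, the inequality can be integrated over $h$.
What remains is a single nonnegative random variable, and we need only its expectation.
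In particular, the proof has no use for Hilbert space, for an optimal center, or for the RCDA framework.

The two reductions also differ in what they can prove.
Stable coresets for $1$-mean require $\Omega(\epsilon^{-2}\delta^{-1})$ uniform samples~\cite[Theorem~1.4]{CK26b}, so Theorem~\ref{thm:highprob} cannot be deduced from a general bound for that problem.

\subsection{Related Work}

Several ingredients of our proof come from earlier work.
Measuring length by hyperplanes is the classical Crofton formula~\cite{San76}, and proving linear inequalities one cut at a time is a standard technique for $\ell_1$ metrics~\cite{DL97}.
Using a sample to estimate the difference between two costs, rather than each cost, goes back to Indyk~\cite{Ind99} and is the idea behind RCDA.
The analysis of $\ell_1^d$ in~\cite{CK26a} already considers axis-parallel halfspaces.
It asks the sample to be accurate on all of them at once, which costs a factor of $\log d$, whereas we need accuracy only on average.

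The closest work is~\cite{CK26b}, which likewise uses the AM--GM inequality to split the error into a part that depends on the center and a part that depends on the sample.
Our quantity $\int(p_h-q_h)^2\,dh$ below is their squared deviation of the sample mean for one particular embedding, and is proportional to the energy distance between $P$ and $Q$~\cite{SR13}.
Their results also cover $1$-mean and, under further assumptions, $k$-means, which we do not address.

For weak coresets, dimension-free bounds for uniform sampling were obtained earlier by Danos~\cite{Dan21} (in both $\ell_1$ and $\ell_2$), by Huang, Jiang and Lou~\cite{HJL23}, and by Woodruff and Yasuda~\cite{WY24}.

\section{Preliminaries}\label{sec:prelim}

A \emph{hyperplane} is a pair $h=(u,t)$ of a unit vector $u\in\Rd$ and a number $t\in\RR$.
Its two \emph{sides} are $\{z:\ip uz\le t\}$ and $\{z:\ip uz>t\}$, and it \emph{separates} two points if they lie on different sides.
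For fixed $u$, the values of $t$ for which $h$ separates $x$ and $z$ form an interval of length $|\ip{u}{x-z}|$.
By rotational symmetry, the average of this length over a uniformly random $u$ is $\kappa\norm{x-z}_2$, where $\kappa>0$ depends only on $d$.
Thus, under the measure $dh:=\kappa^{-1}\,du\,dt$, the hyperplanes separating $x$ and $z$ have measure exactly $\norm{x-z}_2$.

For a nonempty finite set $S$, let $\cost_h(x,S)$ be the fraction of points of $S$ that $h$ separates from $x$.
Averaging the preceding statement over $z\in S$ gives
\begin{equation}\label{eq:crofton}
  \forall x\in\Rd,\qquad \cost(x,S)=\int\cost_h(x,S)\,dh .
\end{equation}
Every function of $h$ that we integrate is bounded and vanishes unless $h$ separates two points of a fixed finite set, so all the integrals are finite.

\section{Comparing Costs for One Hyperplane}\label{sec:one}

Fix a hyperplane $h$. Call the side containing fewer points of $P$ \emph{light} (in a tie, the first side).
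Let $p_h\le1/2$ and $q_h$ be the fractions of $P$ and of $Q$, respectively, on the light side. Then
\begin{equation}\label{eq:twocases}
  \big(\cost_h(x,P),\ \cost_h(x,Q)\big)=
  \begin{cases}
    (1-p_h,\ 1-q_h) & \text{if $x$ is on the light side,}\\
    (p_h,\ q_h) & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{lemma}\label{lem:one}
Let $Z_h:=q_h+(p_h-q_h)^2/\epsilon^2$. For all $x,y\in\Rd$,
\[
  (1-\epsilon)\cost_h(x,P)\le(1+3\epsilon)\cost_h(y,P)+\big[\cost_h(x,Q)-(1+\epsilon)\cost_h(y,Q)\big]+\epsilon Z_h .
\]
\end{lemma}

\begin{proof}
Write $a,b$ for the $h$-costs of $x,y$ on $P$, and $a',b'$ for their $h$-costs on $Q$. First,
\begin{equation}\label{eq:diff}
  (a-b)-(a'-b')\le\epsilon(a+b)+(p_h-q_h)^2/\epsilon .
\end{equation}
Indeed, if $x$ and $y$ are on the same side, then the left-hand side is $0$.
Otherwise, by~\eqref{eq:twocases}, it equals $\pm2(p_h-q_h)$ and $a+b=1$, so \eqref{eq:diff} is the AM--GM inequality. Second,
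\begin{equation}\label{eq:inflate}
  b'\le2b+q_h ,
\end{equation}
because by~\eqref{eq:twocases}, either $b\ge1/2$ or $b'=q_h$.
Add $\epsilon$ times \eqref{eq:inflate} to \eqref{eq:diff} and rearrange.
\end{proof}

\section{Upper Bound (Proof of Theorem~\ref{thm:main})}\label{sec:main}

\mainthm*

\begin{proof}
Let $Z:=\int Z_h\,dh$ and $L:=\int p_h\,dh$.
By~\eqref{eq:twocases} we have $p_h\le\cost_h(y,P)$, so \eqref{eq:crofton} gives $L\le\cost(y,P)$ for every $y\in\Rd$.

For each $h$, the fraction $q_h$ is an average of $m$ indicators with mean $p_h$.
Their pairwise covariances are nonpositive, since drawing a point from the light side cannot make another such draw more likely.
Hence $\EX q_h=p_h$ and $\Var(q_h)\le p_h/m$, and so
\[
  \EX Z=\int\Big(p_h+\frac{\Var(q_h)}{\epsilon^2}\Big)dh\le\Big(1+\frac1{m\epsilon^2}\Big)L\le1.5L .
\]
As $Z\ge0$, Markov's inequality shows that $Z\le7.5L$ with probability at least $4/5$.

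Suppose this event occurs, and let $x,y\in\Rd$ satisfy $\cost(x,Q)\le(1+\epsilon)\cost(y,Q)$.
Integrate Lemma~\ref{lem:one} over $h$ using~\eqref{eq:crofton}. The term in square brackets has a nonpositive integral, and thus
\[
  (1-\epsilon)\cost(x,P)\le(1+3\epsilon)\cost(y,P)+\epsilon Z\le(1+10.5\epsilon)\cost(y,P).
\]
Since $1+10.5\epsilon\le(1-\epsilon)(1+17\epsilon)$ for $\epsilon<1/4$, we conclude that $\cost(x,P)\le(1+17\epsilon)\cost(y,P)$.
\end{proof}

\appendix
\section{High-Probability Bound}\label{app:highprob}

We keep the notation of Sections~\ref{sec:one} and~\ref{sec:main}, and replace the variance bound by a Chernoff-type estimate.
We use one classical fact~\cite[Theorem~4]{Hoe63}: if $f$ is continuous and convex, then the expectation of $f$ at the sum of $m$ draws from a finite population without replacement is at most its expectation at the sum of $m$ draws with replacement.
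Write $s_+:=\max(s,0)$.

\begin{lemma}\label{lem:tail}
Let $\epsilon,\delta\in(0,1/4)$ and $m\ge16\epsilon^{-2}\ln\frac1\delta$.
For every hyperplane $h$, the random variable $W_h:=(2|q_h-p_h|-\epsilon)_+$ satisfies $\EX W_h\le\delta\epsilon\,p_h$.
\end{lemma}

\begin{proof}
Omit the subscript $h$, and set $k:=m\epsilon^2/16\ge\ln\frac1\delta>1$ and $\lambda:=m\epsilon/4$.
Since $e^z\le1+z+z^2$ for $|z|\le1$, a Bernoulli variable $X$ with mean $p$ has $\EX e^{\theta(X-p)}\le e^{\theta^2p}$ whenever $|\theta|\le1$.
Taking $\theta=\pm\lambda/m$ and using Hoeffding's comparison, we obtain $\EX e^{\pm\lambda(q-p)}\le e^{\lambda^2p/m}=e^{kp}$.
By convexity of $p\mapsto e^{kp}$ on $[0,1]$,
\[
  \EX\big[\cosh(\lambda(q-p))-1\big]\le e^{kp}-1\le p\,e^k .
\]
Next, every $s\ge0$ satisfies $(s-2k)_+\le2e^{-2k}(\cosh s-1)$.
This is trivial for $s\le2k$, and for $s>2k>2$ it follows from $s-2k\le\frac12e^{s-2k}$ and $e^s\le4(\cosh s-1)$.
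Finally, $W=\frac2\lambda(\lambda|q-p|-2k)_+$, and therefore
\[
  \EX W\le\frac4\lambda\,e^{-2k}\cdot p\,e^k=\frac{\epsilon}{k}\,e^{-k}p\le\delta\epsilon\,p . \qedhere
\]
\end{proof}

\highprobthm*

\begin{proof}
In the proof of~\eqref{eq:diff}, use $2|p_h-q_h|\le\epsilon+W_h$ in place of the AM--GM inequality.
This gives $(a-b)-(a'-b')\le\epsilon(a+b)+W_h$.
Adding $\delta\epsilon$ times~\eqref{eq:inflate} and integrating over $h$, we get that for all $x,y\in\Rd$,
\[
  (1-\epsilon)\cost(x,P)\le(1+\epsilon+2\delta\epsilon)\cost(y,P)+\big[\cost(x,Q)-(1+\delta\epsilon)\cost(y,Q)\big]+Y ,
\]
where $Y:=\int(W_h+\delta\epsilon\,q_h)\,dh\ge0$.
Lemma~\ref{lem:tail} gives $\EX Y\le2\delta\epsilon L$, so by Markov's inequality, $Y\le2\epsilon L$ with probability at least $1-\delta$.
In this event, whenever $\cost(x,Q)\le(1+\delta\epsilon)\cost(y,Q)$,
\[
  (1-\epsilon)\cost(x,P)\le(1+3.5\epsilon)\cost(y,P)\le(1-\epsilon)(1+6\epsilon)\cost(y,P),
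\]
where we used $L\le\cost(y,P)$ and $\epsilon,\delta<1/4$.
\end{proof}

\end{document}
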